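\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cO}{\mathcal O}
\newcommand{\IP}{\mathbf P}
\newcommand{\reg}{\operatorname{reg}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{subsct}[theorem]{}

\begin{document}

\title[Bounds on invariant varieties]
{Bounds on invariant varieties of one-dimensional foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\eta$ be a one-dimensional foliation of degree $m$ of $\IP^n$, with
singular locus $S$, and let $V$ be an invariant variety of dimension $k$
with $V\cap S$ finite. For $k=1$, Esteves and Kleiman proved that
$\deg(V\cap S)\ge m+1$. We prove that $\deg(V\cap S)\ge1+m+\dots+m^k$,
with equality exactly when $V\cap S=M\cap S$ for an invariant $k$-plane
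$M$. This holds for every $k$ if the characteristic is $0$ and $S$ is
finite, and for $k\le2$ under their hypotheses alone. For curves, we raise
their bound to $2m$ when no line is a leaf. We deduce bounds on genera and
on Tjurina numbers.
\end{abstract}
\maketitle

\section{Introduction}

The Poincar\'e problem asks how far the degree of a foliation of
projective space controls the varieties that it leaves invariant. One
approach, followed by Soares \cite{So}, is to count the singularities of
the foliation on such a variety. Their number can be expressed through the
numerical characters of the variety. So any lower bound on it constrains
those characters. The first such bound is due to Jouanolou \cite{J},
Prop.~4.2, p.~130: over $\mathbb C$, an algebraic leaf contains at least
one singularity.

Work over an algebraically closed field $K$ of characteristic $p\ge0$.
Let $X:=\IP^n$ with $n\ge2$. Let $\eta\colon\Omega^1_X\to\cO_X(m-1)$ be a
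foliation of degree $m\ge1$, and $S$ its singular locus. (If $m=0$, then
$S$ is just a reduced point.) For a leaf $C$ of degree $d$, Esteves and
Kleiman \cite{EK}, Prop.~5.2, established the formula
\[
 2p_a(C)-2-d(m-1)=\lambda(C)-\deg(C\cap S),\tag{1.1}
\]
where $\lambda(C)$ is the length of the cokernel of the class map
$\Omega^1_C\to\omega_C$. Their Theorem~6.1 says that, if $p\nmid d$, then
$\deg(C\cap S)\ge m+1$; equivalently,
\[
 2p_a(C)-(d-1)(m-1)\le\lambda(C).\tag{1.2}
\]
It adds that equality forces $C\cap S$ onto a line, which is a leaf or lies
in $S$. Related bounds for curves were later given by Cavalier and Lehmann
\cite{CL}, and by Chardin, Hassanzadeh, Polini, Simis and Ulrich
\cite{CH}. In higher dimension, the closest earlier result known to us is
Soares's Theorem~I in \cite{So}. It treats a smooth complex invariant
variety along which $\eta$ is nondegenerate, computes the number of
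singularities on it, and shows that this number is positive.

Here we determine the sharp lower bound. Let $V\subseteq X$ be a reduced
invariant subscheme of pure dimension $k\ge1$ and degree $d$, with
arbitrary singularities. As in \cite{EK}, assume that $V\cap S$ is finite
and that $p\nmid d$. Our main result, Theorem~4.3, is the inequality
\[
 \deg(V\cap S)\ge1+m+\dots+m^k,\tag{1.3}
\]
with equality if and only if $V\cap S=M\cap S$ for some invariant
$k$-plane $M$. It holds for every $k$ when $p=0$ and either $S$ is finite
or $d\le m$. It holds with no further hypothesis when $k\le2$, so it
contains the theorem of Esteves and Kleiman. It also holds for
hypersurfaces in any characteristic when $S$ is finite. The bound is
attained for all $n$, $k$ and $m$.

We have not been able to decide whether (1.3) always holds when $k\ge3$
and $S$ is infinite or $p>0$. However, with no further hypothesis,
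Theorem~4.1 gives the weaker bound $\binom{m+k}{k}$ on the degree, and
sharp lower bounds on the regularity and on the linear span of $V\cap S$.

For leaves, Theorem~5.1 goes further. In the case of equality in (1.2),
the line is always a leaf, and never lies in $S$. Moreover, if no line is
a leaf, then $\deg(C\cap S)\ge2m$; that is,
\[
 2p_a(C)-(d-2)(m-1)\le\lambda(C).\tag{1.4}
\]
Corollary~5.2 improves the bound of \cite{EK}, Cor.~6.2, on the geometric
genus accordingly. For hypersurfaces, Corollary~5.3 turns (1.3) into a
lower bound on the total Tjurina number, to be compared with that of
du~Plessis and Wall \cite{PW}.

The proofs rest on one section, the \emph{eigenvalue}
$\theta\in H^0(\cO_S(m-1))$. It is the ratio along $S$ of a homogeneous
vector field defining $\eta$ to the radial field. Its product with any
linear form is a polynomial. Yet on $V\cap S$ it satisfies no homogeneous
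monic equation of degree $k$ with polynomial coefficients. To prove this
fact, we combine the Koszul complex of Carrell and Lieberman \cite{CaL}
with a nonvanishing theorem from \cite{EK2}. The rest is commutative
algebra. Case~(3) of Theorem~4.3 uses the Eisenbud--Green--Harris
conjecture in characteristic $0$, proved in the recent preprint \cite{O}.
No other result here depends on that preprint.

Section~2 introduces the eigenvalue, and proves the fact just stated.
Section~3 draws the consequences for finite subschemes of $S$. Section~4
proves (1.3). Finally, Section~5 treats leaves and hypersurfaces.

\section{Foliations}

\begin{subsct}\emph{Invariant varieties.}
Let $P:=K[x_0,\dots,x_n]$ be the homogeneous coordinate ring of $X$. Fix a
\emph{foliation} of degree $m\ge1$, that is, a nonzero map
$\eta\colon\Omega^1_X\to\cO_X(m-1)$. Its zero scheme $S$ is its
\emph{singular locus}. A reduced closed subscheme $V$ is \emph{invariant}
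if $\eta|V$ factors through a map $\mu\colon\Omega^1_V\to\cO_V(m-1)$. Then
the zero scheme of $\mu$ is the scheme $V\cap S$. A \emph{leaf} is an
invariant curve that meets $S$ in a finite scheme.

By the Euler sequence and the vanishing of $H^1(\cO_X(m-1))$, there are
forms $f_0,\dots,f_n$ of degree $m$ such that
\[
 \eta\bigl(d(x_j/x_i)\bigr)=(x_if_j-x_jf_i)/x_i^2.\tag{2.1.1}
\]
So $S$ is defined by the forms $x_if_j-x_jf_i$.

If $M$ is an invariant $k$-plane and $M\cap S$ is finite, then $M\cap S$
represents the top Chern class of $T_M(m-1)$. Therefore,
\[
 \deg(M\cap S)=\sigma_k\quad\text{where}\quad
 \sigma_k:=1+m+\dots+m^k.\tag{2.1.2}
\]
\end{subsct}

\begin{subsct}\emph{The eigenvalue.}
On $S$, the fractions $f_i/x_i$ patch to a section
$\theta\in H^0(\cO_S(m-1))$ with
\[
 \theta x_i=f_i\quad\text{for all }i.\tag{2.2.1}
\]
Given $g\in P_{m-1}$, we may replace the $f_i$ by the $f_i+gx_i$; then
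$\theta$ becomes $\theta+g$. So we can arrange that $\theta$ vanishes
nowhere on a given finite subscheme of $S$. Indeed, take $g:=cy^{m-1}$,
where $y$ is a linear form with no zero on that subscheme and $c\in K$ is
general.

Let $Z\subseteq S$ be a finite subscheme. Set
$Q=Q(Z):=\bigoplus_{j\in\mathbb Z}H^0(\cO_Z(j))$. Let $R=R(Z)$ be the
image of $P$ in $Q$, let $R_+$ be its ideal of elements of positive degree,
and set $h_Z(j):=\dim R_j$. By (2.2.1),
\[
 \theta R_+=(f_0,\dots,f_n)R\subseteq R_+.\tag{2.2.2}
\]
Let $\nu(Z)$ be the least degree $q$ of an equation in $Q$ of the form
\[
 \theta^q+a_1\theta^{q-1}+\dots+a_q=0\quad\text{with }a_i\in R_{i(m-1)}.
 \tag{2.2.3}
\]
Such equations exist by the next lemma, and $\nu(Z)$ is unchanged when
$\theta$ is replaced by $\theta+g$. If $m\ge2$, then every term of (2.2.3)
but the first lies in $R$, by (2.2.2). Hence,
\[
 \text{for $m\ge2$ and $q\ge1$,}\qquad
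 \nu(Z)\le q\iff\theta^q\in R.\tag{2.2.4}
\]
\end{subsct}

\begin{lemma}
Let $Z\subseteq S$ be finite, and let $y_1,\dots,y_q$ be linear forms with
no common zero on $Z$. Suppose $\theta y_i=\sum_jN_{ij}y_j$ with
$N_{ij}\in R_{m-1}$. Then $\det(\theta I-N)=0$ in $Q$, and so
$\nu(Z)\le q$.
\end{lemma}

\begin{proof}
By Cramer's rule, the determinant annihilates every $y_i$. And the $y_i$
generate the unit ideal of $Q$.
\end{proof}

\begin{proposition}
Let $V$ be invariant, of pure dimension $k\ge1$. Assume that $Z:=V\cap S$
is finite and that $p\nmid\deg V$. Then $\nu(Z)>k$.
\end{proposition}

\begin{proof}
For each integer $t$, form the Koszul complex
\[
 \cdots\to\Omega^2_V(t-2(m-1))\to\Omega^1_V(t-(m-1))\to\cO_V(t),
\]
with $\cO_V(t)$ in degree $0$. Its differential $\iota$ is contraction with
$\mu$. It is exact off $Z$, because $\mu$ is surjective there. So its
cohomology sheaves have finite support, and the one in degree $0$ is
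$\cO_Z(t)$.

Let $C(t)$ be its total \v Cech complex for the affine cover by the sets
$\{x_i\ne0\}$. An element of degree $0$ is a sequence $c=(c_0,c_1,\dots)$,
where $c_i$ is an $i$-cochain of $\Omega^i_V(t-i(m-1))$. Sheaves with
finite support have no higher cohomology. Hence $c\mapsto c_0|Z$ induces an
isomorphism
\[
 H^0(C(t))\cong H^0(\cO_Z(t)).\tag{2.4.1}
\]
The cup and wedge products make $\bigoplus_tC(t)$ a differential graded
algebra, and (2.4.1) respects products.

Set $\Theta_0:=(f_i/x_i)_i$ and
$\Theta_1:=\pm(d\log(x_j/x_i))_{i<j}$. By (2.1.1),
\[
 \iota\bigl(d\log(x_j/x_i)\bigr)=f_j/x_j-f_i/x_i.
\]
So, for the right choice of sign, $\Theta:=(\Theta_0,\Theta_1,0,\dots)$ is
a cocycle in $C(m-1)$. It represents $\theta|Z$.

Suppose $\nu(Z)\le k$. Then (2.2.3) holds with $q=k$ for suitable $a_i$.
Lift them to forms, and set $c:=\Theta^k+a_1\Theta^{k-1}+\dots+a_k$. By
(2.4.1), $c$ is a coboundary. Now, only $\Theta^k$ contributes to the
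component $c_k$, and $c_k=\Theta_1^k$. Therefore,
\[
 \Theta_1^k=\delta b+\iota b',
\]
where $\delta$ is the \v Cech differential, $b$ is a $(k-1)$-cochain of
$\Omega^k_V$, and $b'$ is a $k$-cochain of $\Omega^{k+1}_V(1-m)$.

Let $\mathcal T\subseteq\Omega^k_V$ be the image of $\iota$. Since $V$ is
generically smooth, the support of $\mathcal T$ has dimension less than
$k$. So $H^k(\Omega^k_V)\to H^k(\Omega^k_V/\mathcal T)$ is injective.
Hence the class of $\Theta_1^k$ in $H^k(\Omega^k_V)$ is zero.

Up to sign, this class is the image of $c_1(\cO_X(1))^k$, which spans
$H^k(\Omega^k_X)$. But the map $H^k(\Omega^k_X)\to H^k(\Omega^k_V)$ is
nonzero when $\dim V=k$ and $p\nmid\deg V$, by \cite{EK2}, Props.~2.1
and~2.2. We have a contradiction.
\end{proof}

\section{Finite subschemes of the singular locus}

\begin{subsct}\emph{Two tools.}
The first is the theorem of Eakin and Sathaye \cite{ES}, in its graded form
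\cite{Ca}. Let $G$ be a standard graded $K$-algebra, and let $i\ge1$ and
$r\ge0$. If $\dim G_i<\binom{i+r}{r}$, then there are
$y_1,\dots,y_r\in G_1$ such that
\[
 G_j=(y_1,\dots,y_r)G_{j-1}\tag{3.1.1}
\]
for $j=i$, and hence for all $j\ge i$. (The case $r=0$ is trivial.)

The second is the usual duality for finite schemes. Let $\rho$ be a linear
functional on $Q(Z)_t$. Identify every $Q(Z)_j$ with the ring $Q(Z)_0$ by
means of a linear form with no zero on $Z$. The largest ideal contained in
$\ker\rho$ defines a subscheme $Z'\subseteq Z$, the \emph{support} of
$\rho$. Then $\rho$ factors through $Q(Z')_t$, and the pairing $\rho(uv)$
between $Q(Z')_j$ and $Q(Z')_{t-j}$ is perfect. So, for subspaces $E$ and
$F$ of these two spaces,
\[
 \rho(EF)=0\quad\text{implies}\quad\dim E+\dim F\le\deg Z'.\tag{3.1.2}
\]

In the rest of this section, $Z\subseteq S$ is any finite subscheme with
$\nu(Z)>k\ge1$. Let $e(Z):=h_Z(1)-1$ denote the dimension of its linear
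span.
\end{subsct}

\begin{proposition}
We have $e(Z)\ge k$, and
\[
 h_Z(j)\ge\binom{j+k}{k}+e(Z)-k\quad\text{for }1\le j\le m.
\]
\end{proposition}

\begin{proof}
Take a linear form $y$ with no zero on $Z$, and set $G:=R/yR$. Then
$h_Z(j)=\sum_{i\le j}\dim G_i$ and $\dim G_1=e(Z)$. So it suffices to prove
that
\[
 \dim G_i\ge\binom{i+k-1}{k-1}\quad\text{for }1\le i\le m.
\]
If this inequality fails, then (3.1.1) yields linear forms
$y_1,\dots,y_{k-1}$ with $R_m=(y,y_1,\dots,y_{k-1})R_{m-1}$. But
$\theta R_1\subseteq R_m$. So Lemma~2.3 gives $\nu(Z)\le k$, contrary to
hypothesis.
\end{proof}

\begin{lemma}
Assume $m\ge2$, and let $0<a<k$. Then there is a subscheme
$Z'\subseteq Z$ such that $\nu(Z')>k$ and
\[
 \deg Z'\ge h_{Z'}\bigl(a(m-1)\bigr)+h_{Z'}\bigl((k-a)(m-1)\bigr)+1.
\]
\end{lemma}

\begin{proof}
By (2.2.4), there is a functional $\rho$ on $Q_{k(m-1)}$ that vanishes on
$R_{k(m-1)}$, but not on $\theta^k$. Let $Z'$ be its support, and set
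$R':=R(Z')$. Then $\theta^k\notin R'$. So $\nu(Z')>k$ and
$\theta^{k-a}\notin R'$. Set
\[
 E:=R'_{a(m-1)}\quad\text{and}\quad F:=R'_{(k-a)(m-1)}\oplus K\theta^{k-a}.
\]
Then $EF\subseteq R'$ by (2.2.2). Now apply (3.1.2).
\end{proof}

\begin{lemma}
Assume that $m\ge2$ and that $\theta$ vanishes nowhere on $Z$. Set
$A:=R/(f_0,\dots,f_n)R$. Then
\[
 \dim A=1+(m-1)\deg Z\quad\text{and}\quad\dim A_1=e(Z)+1.
\]
Moreover, $\theta^{\nu(Z)}$ lies in $R$, and its image in $A$ is nonzero.
In particular, $A_{(k+1)(m-1)}\ne0$.
\end{lemma}

\begin{proof}
By (2.2.2), $A=R/\theta R_+$. Also, $\theta$ is a unit of $Q$. So
$\dim A_j$ is equal to $h_Z(j)$ for $j<m$, and to $h_Z(j)-h_Z(j-m+1)$ for
$j\ge m$. Since $h_Z(0)=1$ and $h_Z(j)=\deg Z$ for $j\gg0$, the two
formulas follow.

Set $\nu:=\nu(Z)$. By (2.2.4), $\theta^\nu\in R$ and
$\theta^{\nu-1}\notin R$. So $\theta^\nu\notin\theta R_+$. The last
assertion follows, because $\nu\ge k+1$ and $A$ is generated in degree~$1$.
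\end{proof}

\begin{proposition}
Assume $Z$ lies in a $k$-plane $M$. Then $M$ is invariant, $Z=M\cap S$, and
$\deg Z=\sigma_k$.
\end{proposition}

\begin{proof}
Say $M$ is defined by $x_{k+1},\dots,x_n$. By Proposition~3.2,
$h_Z(m)\ge\binom{m+k}{k}$. So no nonzero form of degree $m$ on $M$ vanishes
on $Z$. For $i>k$, the form $f_i$ vanishes on $Z$ by (2.2.1), and hence on
$M$. Thus $M$ is invariant by (2.1.1).

Owing to (2.1.2), it remains to prove that $M\cap S$ is finite and that
$\deg Z\ge\sigma_k$. Write $f_i|M=\sum_{j=0}^kN_{ij}x_j$ for $0\le i\le k$,
where the $N_{ij}$ are forms of degree $m-1$.

Suppose $m=1$. Then $N$ is a constant matrix, and the points of $M\cap S$
are its eigenlines. A polynomial that annihilates $N$ also annihilates
$\theta|Z$. So the minimal polynomial of $N$ has degree $k+1$. Hence every
eigenspace has dimension $1$, and $M\cap S$ is finite. Also,
$\deg Z\ge h_Z(1)\ge k+1=\sigma_k$.

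Suppose $m\ge2$. We adapt the idea of Wiebe's criterion for complete
intersections \cite{W}. Arrange that $\theta$ vanishes nowhere on $Z$. By
Lemma~2.3, $\det(\theta I-N)=0$. So $\nu(Z)=k+1$, and
$\theta^{k+1}\equiv\pm\det N$ modulo $\theta R_+$. Hence Lemma~3.4 yields
$\det N\ne0$, no matter how the coordinates on $M$ and the matrix $N$ are
chosen.

If the $f_i|M$ had a common zero, then we could move it to
$(1:0:\dots:0)$, and choose $N$ with first column zero. So they have none.
Then $\theta$ trivializes the ample sheaf $\cO(m-1)$ on $M\cap S$; whence,
$M\cap S$ is finite. Furthermore,
\[
 B:=K[x_0,\dots,x_k]/(f_0|M,\dots,f_k|M)
\]
is a complete intersection of length $m^{k+1}$. Its socle is its
one-dimensional piece of degree $(k+1)(m-1)$. By Lemma~3.4, the surjection
$B\to A$ is nonzero on the socle, so is bijective. Thus
$1+(m-1)\deg Z=m^{k+1}$; that is, $\deg Z=\sigma_k$.
\end{proof}

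\section{Invariant varieties}

\begin{theorem}
Let $V$ be invariant, of pure dimension $k\ge1$. Assume that $Z:=V\cap S$
is finite and that $p\nmid\deg V$. Then
\[
 \reg Z\ge k(m-1)+2,\quad e(Z)\ge k,\quad
 \deg Z\ge\binom{m+k}{k}+e(Z)-k.
\]
Moreover, $e(Z)=k$ if and only if $Z=M\cap S$ for an invariant
$k$-plane~$M$.
\end{theorem}

\begin{proof}
By Proposition~2.4, $\nu(Z)>k$. So $\theta^k\notin R$. Hence
$H^1(\mathcal I_{Z/X}(k(m-1)))\ne0$, and the bound on the
Castelnuovo--Mumford regularity follows. The other assertions result from
Propositions~3.2 and~3.5, as $\deg Z\ge h_Z(m)$.
\end{proof}

\begin{subsct}\emph{The Eisenbud--Green--Harris theorem.}
We use the following case of the characteristic-zero corollary stated in
Section~1 of \cite{O}.

\emph{Assume $p=0$ and $m\ge2$. Let $J\subset P$ be a homogeneous ideal
containing a regular sequence of $n+1$ forms of degree $m$. Then some
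monomial ideal containing $x_0^m,\dots,x_n^m$ has the same Hilbert function
as $J$.}

Eisenbud, Green and Harris were led to this statement by bounds of
Cayley--Bacharach type; see \cite{EGH}. The count of monomials at the end
of the next proof is the standard way to derive such a bound from it.
\end{subsct}

\begin{theorem}
Let $V$ be invariant, of pure dimension $k\ge1$. Assume that $V\cap S$ is
finite and that $p\nmid\deg V$. Let $Y$ be the intersection of the
hypersurfaces of degree $m$ containing $V$, with $Y:=X$ if there are none.
Assume one of the following conditions:
\begin{enumerate}
\item $k\le2$; or $m=1$; or $m=2$ and $k\le4$.
\item $k=n-1$, and $S$ is finite.
\item $p=0$, and $Y\cap S$ is finite.
\end{enumerate}
Then
\[
 \deg(V\cap S)\ge1+m+\dots+m^k,
\]
with equality if and only if $V\cap S=M\cap S$ for an invariant
$k$-plane~$M$.
\end{theorem}

\begin{proof}
Set $Z:=V\cap S$. Then $\nu(Z)>k$ by Proposition~2.4. Owing to
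Proposition~3.5 and (2.1.2), it suffices to assume $\deg Z\le\sigma_k$ and
to prove $e(Z)\le k$.

Assume (1). If $k=1$ or $m=1$, then $\sigma_k=\binom{m+k}{k}$, and
Theorem~4.1 gives $e(Z)\le k$. Otherwise, apply Lemma~3.3 with
$a:=\lfloor k/2\rfloor$. Both $a(m-1)$ and $(k-a)(m-1)$ lie between $1$ and
$m$. So Proposition~3.2, applied to $Z'$, yields
\[
 \deg Z'\ge\binom{a(m-1)+k}{k}+\binom{(k-a)(m-1)+k}{k}+1+2\bigl(e(Z')-k\bigr).
\]
The first three terms add up to $m^2+m+1$ if $k=2$, to $4+10+1$ if
$(m,k)=(2,3)$, and to $15+15+1$ if $(m,k)=(2,4)$. In each case, the sum is
$\sigma_k$. Since $e(Z')\ge k$, it follows that $Z'=Z$ and $e(Z)=k$.

From now on, we may assume $m\ge2$. Under (2) or (3), $Y\cap S$ is finite.
Arrange that $\theta$ vanishes nowhere on it. Form the algebra $A$ of
Lemma~3.4, write $A=P/J$, and set $s:=(k+1)(m-1)$. Then
\[
 \dim A\le m^{k+1}\quad\text{and}\quad A_s\ne0,\tag{4.3.1}
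\]
and we must prove that $\dim A_1\le k+1$.

Assume (2). A common zero of the $f_i$ would be a zero of $\theta$ on $S$.
So $B:=P/(f_0,\dots,f_n)$ is a complete intersection, of length $m^{k+2}$
and socle degree $s+m-1$. Since $A_s\ne0$, Gorenstein duality provides a
nonzero form $g$ of degree $m-1$ with $gJ_s=0$ in $B$. Then $gJ=0$ in $B$:
use duality in degrees below $s$, and the socle degree in degrees above
$s$. So $A$ surjects onto $gB$.

Take a general basis $f'_0,\dots,f'_{k+1}$ of the span of the $f_i$. Then
$g,f'_1,\dots,f'_{k+1}$ is a regular sequence. Hence
\[
 \dim gB=m^{k+2}-\dim B/gB\ge m^{k+2}-(m-1)m^{k+1}=m^{k+1}.
\]
By (4.3.1), equality holds, and $A\to gB$ is bijective. The equality means
that $f'_0\in(g,f'_1,\dots,f'_{k+1})$. So $\ell g=0$ in $B$ for some
nonzero linear form $\ell$. Then $\ell=0$ in $A$. Thus
$\dim A_1\le n=k+1$.

Finally, assume (3). A common zero of the forms in $J_m$ would lie on
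$Y\cap S$, and $\theta$ would vanish there. So there is none, and $J_m$
contains a regular sequence of length $n+1$. Let $L$ be a monomial ideal as
in Subsection~4.2. By (4.3.1), some monomial $x^\alpha$ of degree $s$ lies
outside $L$. Then $0\le\alpha_i\le m-1$ for all $i$, and no divisor of
$x^\alpha$ lies in $L$. Since the logarithm is strictly concave,
$\alpha_i+1\ge m^{\alpha_i/(m-1)}$, with equality only if $\alpha_i$ is $0$
or $m-1$. Hence
\[
 \dim A=\dim P/L\ge\prod_i(\alpha_i+1)\ge m^{s/(m-1)}=m^{k+1}.
\]
By (4.3.1), equality holds throughout. So $x^\alpha$ involves exactly $k+1$
variables, and every monomial outside $L$ divides it. Thus $\dim A_1=k+1$.
\end{proof}

\begin{subsct}\emph{The hypotheses and sharpness.}
The scheme $Y\cap S$ is finite if $S$ is. It is also finite if
$\deg V\le m$, since $V$ is cut out, as a set, by cones of degree at most
$\deg V$.

The hypothesis $p\nmid\deg V$ cannot be dropped. Indeed, let $F=0$ be a
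smooth plane curve of degree $d\ge3$ divisible by $p$. Then $dF$ defines a
foliation of degree $d-2$, with the curve as a leaf, and with no
singularity on it.

To attain the bound of Theorem~4.3, take $f_i:=c_ix_i^m$ with the $c_i$
nonzero and distinct. Then $S$ is finite, and every coordinate $k$-plane is
invariant. These planes attain the bound on the regularity in Theorem~4.1
as well. Indeed, for $m=1$, the scheme $Z$ consists of $k+1$ independent
points. For $m\ge2$, the algebra $A$ vanishes in degree $(k+1)(m-1)+1$ by
the proof of Proposition~3.5, and so $h_Z$ is constant from $k(m-1)+1$ on.

Equality in Theorem~4.3 does not force $V$ to be linear. For $n$ even, the
Fermat hypersurface of degree $m+1$ is invariant under a foliation of
degree $m$ (see \cite{So}, Example~1), and the count (5.3.1) below gives
exactly $\sigma_{n-1}$.
\end{subsct}

\section{Leaves and hypersurfaces}

\begin{theorem}
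Let $C$ be a leaf of degree $d$ with $p\nmid d$, and let $e$ be the
dimension of the linear span of $C\cap S$.

$(1)$ We have $e\ge1$ and
\[
 2p_a(C)-(d-1)(m-1)\le\lambda(C)-(e-1).
\]
Equality holds in $(1.2)$ if and only if $C\cap S=M\cap S$ for a line $M$
that is a leaf.

$(2)$ Assume no line $M$ is a leaf with $M\cap S\subseteq C$. Then
$\deg(C\cap S)\ge2m$, and
\[
 2p_a(C)-(d-2)(m-1)\le\lambda(C).
\]
\end{theorem}

\begin{proof}
Assertion (1) results from (1.1) and Theorems~4.1 and~4.3.

To prove (2), set $Z:=C\cap S$, and suppose $\deg Z<2m$. By (1.1), it
suffices to find a line of the excluded sort. Note that $m\ge2$, since
$\deg Z\ge m+1$. Also, $\theta\notin R(Z)$ by Proposition~2.4.

First, we find a line $M$ with $\deg(M\cap Z)\ge m+1$. This step is a known
lemma (see \cite{BGI}, Lem.~34); we give a proof valid in any
characteristic. Take $Z'\subseteq Z$ minimal such that
$h_{Z'}(m-1)<\deg Z'$. Set $h:=h_{Z'}$ and $\ell:=\deg Z'$. By minimality,
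$h(m-1)=\ell-1$, and a nonzero functional on $Q(Z')_{m-1}$ that kills
$R(Z')_{m-1}$ has support $Z'$. So (3.1.2) gives
\[
 h(1)+h(m-2)\le\ell.\tag{5.1.1}
\]
Set $G:=R(Z')/(y)$, where $y$ is a linear form with no zero on $Z$. Then
\[
 \dim G_1+\dots+\dim G_{m-1}=\ell-2<2(m-1).
\]
So $\dim G_i\le1$ for some $i$ with $1\le i\le m-1$. By (3.1.1) with $r=1$,
also $\dim G_{m-1}\le1$. Hence $h(m-2)\ge\ell-2$, and (5.1.1) yields
$h(1)\le2$. Thus $Z'$ lies on a line $M$. Since $h(m-1)<\ell$, necessarily
$\ell\ge m+1$.

Next, let $\mathcal N$ be the ideal of $M\cap Z$ in $\cO_Z$. Its length is
at most $m-2$. Let $N_j\subseteq H^0(\mathcal N)$ be the space of fractions
$F/y^j$, where $F\in P_j$ vanishes on $M$. The ideal of $M$ is generated by
linear forms. So the chain $0=N_0\subseteq N_1\subseteq\cdots$ increases
strictly until it reaches $H^0(\mathcal N)$. Hence
$H^0(\mathcal N(m-1))\subseteq R(Z)$.

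If $\theta$ agreed with a form $F$ on $M\cap Z$, then $\theta-F$ would lie
in $H^0(\mathcal N(m-1))$, and so $\theta$ would lie in $R(Z)$. Therefore,
$\nu(M\cap Z)>1$. By Proposition~3.5, $M$ is invariant, and
$M\cap S=M\cap Z$. Thus $M$ is a leaf with $M\cap S\subseteq C$.
\end{proof}

The bound in (2) is sharp for $m\ge2$. A smooth plane leaf of degree $2$ or
$m$ contains no collinear subscheme of degree $m+1$, so it satisfies the
hypothesis; and it gives equality.

\begin{corollary}
Assume $p=0$. Let $C$ be a connected leaf of degree $d$ with $r$
irreducible components, satisfying the hypothesis of Theorem~$5.1(2)$. Let
$p_g(C)$ be the sum of the geometric genera of its components. Then
\[
 p_g(C)\le(m-1)(d-2)/2+(r-1)/2.
\]
\end{corollary}

\begin{proof}
Let $\delta$ be the colength of $\cO_C$ in its normalization. By \cite{EK},
(2.3.1) and (2.3.2), we have $p_g(C)=p_a(C)-\delta+r-1$ and
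$\lambda(C)\le2\delta-r+1$. Now apply Theorem~5.1(2).
\end{proof}

\begin{corollary}
Assume that $K=\mathbb C$, that $n$ is even, and that $S$ is finite. Let
$V$ be an invariant hypersurface of degree $d$ with isolated singularities,
and let $\tau(V)$ be the sum of their Tjurina numbers. Then
\[
 \tau(V)\ge(d-1)(d-1-m)\sum_{i=0}^{n/2-1}(d-1)^{n-2-2i}m^{2i},
\]
with equality if and only if $V\cap S$ lies in a hyperplane.
\end{corollary}

\begin{proof}
Set $Z:=V\cap S$; it contains the singular points of $V$. Since $\dim V$ is
odd, the GSV index of $\eta$ at a point $z\in Z$ is equal to
$\dim\cO_{Z,z}-\tau(V,z)$, by G\'omez-Mont's formula \cite{G}, Thm.~1. The
sum of these indices is the degree on $V$ of
$c_{n-1}\bigl((T_X-\cO_X(d))\otimes\cO_X(m-1)\bigr)$; see \cite{Su},
Ch.~IV. This number depends only on $n$, $d$ and $m$, and it is evaluated
in the Corollary to Theorem~I of \cite{So}. The result is
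\[
 \deg Z-\tau(V)=\sum_{j=0}^{n-1}\bigl(1-(1-d)^{j+1}\bigr)m^{n-1-j}
 =\sigma_{n-1}-(d-1)\frac{(d-1)^n-m^n}{d-1+m}.\tag{5.3.1}
\]
The term subtracted from $\sigma_{n-1}$ is the asserted bound. So the
assertions follow from Theorem~4.3(2) and Theorem~4.1.
\end{proof}

For a vector field of degree $m$, du~Plessis and Wall \cite{PW} obtain the
lower bound $(d-1)^{n-1}(d-1-m)$, with no hypothesis on $S$ or on the
parity of $n$. Their bound is the term $i=0$ in Corollary~5.3. The
remaining terms are positive when $n\ge4$ and $m<d-1$.

\end{document}
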